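\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Random unconditionality of block bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-Abad and Tradacete asked whether a basis all of whose block bases are of random unconditional convergence (RUC), or all of random unconditional divergence (RUD), must have an unconditional block basis. We answer both questions in the negative. For every $\eta>0$ we construct a uniformly convex and uniformly smooth space $X$ with a basis such that all block bases in $X$ are $(1+\eta)$-RUC, all block bases in $X^*$ are $(1+\eta)$-RUD, and both $X$ and $X^*$ are hereditarily indecomposable.
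\end{abstract}

\maketitle

\section{Introduction}

Recall that a basic sequence $(x_n)$ in a Banach space is unconditional if changing the signs of the terms of $\sum a_nx_n$ alters its norm by at most a fixed factor. W. T. Gowers and B. Maurey \cite{GM} constructed a space which contains no such sequence. Their space is even \emph{hereditarily indecomposable} (HI): none of its closed subspaces is the direct sum of two infinite dimensional closed subspaces.

This note deals with the two halves into which unconditionality splits when the signs are chosen at random. Let $(\eps_n)$ be independent symmetric signs. A basic sequence $(x_n)$ is of \emph{random unconditional convergence} with constant $C$ ($C$-RUC) if
$$
\E\Big\|\sum_n\eps_na_nx_n\Big\|\le C\Big\|\sum_na_nx_n\Big\|
$$
for all finite sequences of scalars. It is of \emph{random unconditional divergence} with constant $C$ ($C$-RUD) if
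$$
\Big\|\sum_na_nx_n\Big\|\le C\,\E\Big\|\sum_n\eps_na_nx_n\Big\|.
$$
The first notion is due to P. Billard, S. Kwapie\'n, A. Pe\l czy\'nski and Ch. Samuel \cite{BKPS}, and the second to J. L\'opez-Abad and P. Tradacete \cite{LAT}. A sequence is unconditional precisely when it is both RUC and RUD, and either inequality with $C=1$ already forces unconditionality.

In contrast with unconditionality, neither property is inherited by block bases. It is therefore natural to impose one of them on all block bases, and to ask how much unconditional structure this produces. The following problem was posed in \cite[Section 2, Problem 1]{LAT}.

\begin{question}\label{question}
Suppose that all block bases of a basis are RUC, or that all of them are RUD. Must the basis be unconditional? Must it at least have an unconditional block basis?
\end{question}

The closest earlier results are the following ones, all taken from \cite{LAT}.

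\begin{theorem}\label{known}
Let $(x_n)$ be a basis of a Banach space $X$.
\begin{enumerate}
\item If all block bases of $(x_n)$ are RUD, then $(x_n)$ is shrinking if and only if $X$ does not contain $\ell_1$. If all of them are RUC, then $(x_n)$ is boundedly complete if and only if $X$ does not contain $c_0$.
\item If $(x_n)$ is the Haar basis of $L_1$, then all its block bases are RUD.
\item There are examples in which $(x_n)$ is RUC, and examples in which it is $(1+\eta)$-RUD for a prescribed $\eta>0$, without unconditional subsequences.
\end{enumerate}
\end{theorem}

Thus, the hypothesis of Question \ref{question} can replace unconditionality in James' classical theorems. Statement (2) settles the first part of the question for RUD bases, but not the second, because $L_1$ is saturated with unconditional sequences. Statement (3) concerns subsequences only, and not block bases.

We will show that Question \ref{question} has a negative answer in all its forms. For every $\eta>0$ there is a space $X$ with a basis whose block bases are all $(1+\eta)$-RUC, while those of the dual basis are all $(1+\eta)$-RUD, and such that $X$ and $X^*$ are HI (Theorem \ref{main}). As noticed above, the constant cannot be lowered to $1$. Moreover, $X$ and $X^*$ are uniformly convex, with type and cotype as close to $2$ as we wish, and real examples are obtained along with the complex ones (Corollary \ref{real}).

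It follows that a space can be saturated with RUC sequences and contain no RUD sequence, and the other way around (Corollary \ref{saturated}). On the other hand, the second part of Question \ref{question} has a positive answer if block bases are replaced with disjointly supported sequences (Proposition \ref{disjoint}).

The construction relies on several known ideas. We use the coding of B. Maurey and H. P. Rosenthal \cite{MR}, and the averages and rapidly increasing sequences of \cite{S,GM}, with parameters in the style of \cite{AD}. Uniform convexity is obtained as in V. Ferenczi's example \cite{F}, by interpolating a family of norms whose special functionals are the boundary values of analytic functions.

What we add is an operation in the definition of the norm which changes the signs of successive pieces of a vector at random. The difficulty is that this operation can be iterated, with partitions that depend on the signs already drawn, and so it might undo the cancellations which make the space conditional. We deal with this by a comparison principle (Lemma \ref{basic}(c)): the new operation can be ignored as long as all upper estimates are made with seminorms which themselves satisfy the RUC inequality on blocks. For the special functionals, such a seminorm is provided by the strong variation
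$$
V(x)=\sup_{J_1<\dots<J_d}\Big(\sum_{m=1}^d\Big|\sum_{t\in J_m}x_t\Big|^r\Big)^{1/r},\qquad r=\frac32,
$$
where the $J_m$ are intervals of $\N$. We will need J. Bretagnolle's inequality \cite{B} (see also \cite{PX}): there is a constant $C_0$ such that, for all scalars $a_1,\dots,a_d$,
\begin{equation}\label{bret}
\big(\E\,V(\eps_1a_1,\dots,\eps_da_d)^r\big)^{1/r}\le C_0\Big(\sum_{i=1}^d|a_i|^r\Big)^{1/r}.
\end{equation}
The complex case follows from the real one by taking real and imaginary parts.

Throughout, $r=3/2$ and $c_{00}$ is the space of finitely supported complex sequences. Its elements supported in $I$ form the subspace $c_{00}(I)$. We write $Ex$ for the restriction of $x$ to a set $E$, $gx$ for the pointwise product, and $\pair gx=\sum_tg_tx_t$. As usual, $x<y$ means that the support of $x$ precedes that of $y$. A seminorm $\varphi$ is \emph{bimonotone} if $\varphi(Ex)\le\varphi(x)$ for every interval $E$. For a norm $\varphi$ we put $\varphi^*(g)=\sup\{|\pair gx|:\varphi(x)\le1\}$. The symbol $\lesssim$ hides constants which depend at most on the parameter $\alpha$ fixed in Section \ref{results}. For other terminology we follow \cite{LT}.

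\section{A family of randomly unconditional norms}

By a \emph{random change of signs} we mean an operator $Sx=\sum_{i=1}^d\eps_iE_ix$, where $E_1<\dots<E_d$ is a partition of $\N$ into intervals. Let $K=C_0+2$.

\begin{definition}
The class $\RR$ consists of the bimonotone seminorms $\varphi$ on $c_{00}$ such that
$$
\big(\E\,\varphi(Sx)^r\big)^{1/r}\le K\varphi(x)
$$
for every $x\in c_{00}$ and every random change of signs $S$.
\end{definition}

This class is closed under positive multiples, finite sums and finite $\ell_r$-sums. Since $S$ commutes with pointwise multiplication, $\varphi\in\RR$ also implies that $x\mapsto\varphi(gx)$ and $x\mapsto\varphi(Ex)$ belong to $\RR$.

\begin{lemma}\label{variation}
Let $x_1<\dots<x_d$, and let $s_i$ be the sum of the coordinates of $x_i$. Then
$$
V\Big(\sum_ix_i\Big)\le V(s_1,\dots,s_d)+2\Big(\sum_iV(x_i)^r\Big)^{1/r}.
$$
Consequently, $V\in\RR$.
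\end{lemma}

\begin{proof}
Take a partition $E_1<\dots<E_d$ of $\N$ with $x_i$ supported in $E_i$, and let $J_1<J_2<\cdots$ be intervals. The sum of the coordinates of $\sum_ix_i$ over $J_m$ equals $\sum_{E_i\subset J_m}s_i$ plus at most two terms, each of which is a sum over a set $J_m\cap E_i$. For a fixed $i$, these sets are disjoint intervals. The inequality now follows from the triangle inequality in $\ell_r$.

If $x_i=E_ix$, then $|s_i|\le V(x_i)$ and $\sum_iV(x_i)^r\le V(x)^r$. Applying the inequality to $(\eps_ix_i)$ and using \eqref{bret}, we get $V\in\RR$.
\end{proof}

Let us fix the parameters. Put $n_0=1$ and, for $j\ge1$,
$$
m_j=2^{2^j},\qquad L_j=n_{j-1}^{2^j},\qquad n_j=\big(m_j^4\,n_{j-1}L_j\big)^6.
$$
Notice that $m_{j+1}=m_j^2$, $m_{j+2}\le n_j^{1/6}$ and $\log m_j/\log n_j\to0$.

Let $\QQ$ be the countable set of polynomials in one complex variable whose coefficients are elements of $c_{00}$ with coordinates in $\mathbb Q+i\mathbb Q$. Choose an injection $\sigma$ from the set of tuples $(j,P_1,\dots,P_l)$, with $j$ odd, $0\le l<n_j$ and $P_1,\dots,P_l\in\QQ$, into the even positive integers, such that
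\begin{equation}\label{sigma}
m_{\sigma(j,P_1,\dots,P_l)}\ge n_j^2.
\end{equation}
In particular, $\sigma(j,P_1,\dots,P_l)>j$. For odd $j$, a \emph{$j$-special sequence} is a sequence $(P_l)_{l=1}^{n_j}$ in $\QQ$ such that $P_l$ takes values in $c_{00}(E_l)$, for some intervals $E_1<\dots<E_{n_j}$. Its \emph{weights} are the numbers $j_l=\sigma(j,P_1,\dots,P_{l-1})$.

Now fix a point $z$ of the unit circle $\T$. Given a bimonotone norm $\nu$ with $\|\cdot\|_\infty\le\nu\le\|\cdot\|_1$, let
$$
\nu^{(n)}(x)=\max\Big\{\sum_{l=1}^n\nu(E_lx):E_1<\dots<E_n\text{ intervals}\Big\}.
$$
For even $j$ define $p_j=\nu^{(n_j)}/m_j$. For odd $j$ define
$$
p_j(x)=\frac1{m_j}\sup\ \lambda\Big|\sum_{l=1}^{n_j}\pair{P_l(z)}{Ex}\Big|,
\qquad
\frac1\lambda=\max\Big\{1,\ \max_l p_{j_l}^*(P_l(z))\Big\},
$$
where the supremum runs over all intervals $E$ and all $j$-special sequences $(P_l)$, with weights $(j_l)$. Finally, let
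$$
R(x)=\frac1K\sup_S\big(\E\,\nu(Sx)^r\big)^{1/r},\qquad
\Phi_z\nu=\max\Big\{\|\cdot\|_\infty,\ \sup_jp_j,\ R\Big\},
$$
where $S$ runs over the random changes of signs.

Observe that $\lambda|\pair{P_l(z)}{Ex}|\le p_{j_l}(E_lEx)$. Hence $\Phi_z\nu$ is again a bimonotone norm between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. The map $\Phi_z$ is increasing. It also commutes with increasing limits, since on a finite dimensional space the convergence of norms implies that of their dual norms. Therefore, the iterates of $\|\cdot\|_\infty$ increase to a norm $\nu_z$ such that
$$
\nu_z=\Phi_z\nu_z.
$$
All the suprema involved can be taken over countable sets, so $z\mapsto\nu_z(x)$ is a Borel function for every $x$.

From now on, whenever $z$ is understood, we write $\nu=\nu_z$, and $p_j$ and $R$ are the seminorms associated with this norm. By the previous observation we have, for every $j$,
\begin{equation}\label{pj}
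p_j\le\nu,\qquad p_j\le\frac{\nu^{(n_j)}}{m_j}\le\frac{\|\cdot\|_1}{m_j}.
\end{equation}

\begin{lemma}\label{basic}
For every $z\in\T$ the following hold.
\begin{enumerate}
\item[(a)] $\nu\in\RR$.
\item[(b)] $\big(\sum_l\nu(E_lx)^r\big)^{1/r}\lesssim\nu(x)$ for all intervals $E_1<E_2<\cdots$.
\item[(c)] Let $\varphi\in\RR$ and let $I$ be an interval. If $\|\cdot\|_\infty\le\varphi$ and $p_j\le\varphi$ on $c_{00}(I)$ for every $j$, then $\nu\le\varphi$ on $c_{00}(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): This is the inequality $R\le\nu$.

(b): Let $(a_N)$ be the decreasing rearrangement of $(\nu(E_lx))_l$. Given $N$, let $j$ be the least even positive integer with $N\le n_j$. Then $Na_N\le m_jp_j(x)\le m_j\nu(x)$. Either $j=2$ and $m_j=16$, or $m_j\le n_{j-2}^{1/6}\le N^{1/6}$. Thus $a_N\le16N^{-5/6}\nu(x)$, and $5r/6>1$.

(c): Fix $x\in c_{00}(I)$. Let $M$ be the maximum of $\nu-\varphi$ on the finite set of vectors obtained from $x$ by changing signs of coordinates, and let it be attained at $w$. Suppose that $M>0$. Then $\nu(w)>\varphi(w)$, so the equation $\nu=\Phi_z\nu$ gives $\nu(w)=R(w)$. Since $\nu(Sw)\le\varphi(Sw)+M$, Minkowski's inequality yields
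$$
\varphi(w)+M=R(w)\le\varphi(w)+\frac MK,
$$
which is impossible because $K>1$.
\end{proof}

The next lemma will be used repeatedly in the following setting. A finite interval $I$ is partitioned into intervals $I_1<\dots<I_N$, and $\rho_1,\dots,\rho_N\in\RR$ satisfy $\nu\le\rho_k$ on $c_{00}(I_k)$. We then put
\begin{equation}\label{AB}
A(x)=\sum_{k=1}^N\rho_k(I_kx),\qquad B(x)=\Big(\sum_{k=1}^N\rho_k(I_kx)^r\Big)^{1/r}.
\end{equation}
Both seminorms belong to $\RR$. On $c_{00}(I)$ we have $\nu\le A$, $\nu(I_kx)\le B(x)$ and $\|\cdot\|_\infty\le B$.

\begin{lemma}\label{depth}
In this setting, let $\delta>0$ and let $B'\in\RR$ satisfy $B'\ge B$. The following implications hold, all inequalities being understood on $c_{00}(I)$.
\begin{enumerate}
\item[(a)] If $\nu\le\delta A+B'$, then $\nu^{(n)}\le\delta A+3nB'$ for every $n$.
\item[(b)] If $p_i\le\delta A+B'$ for all $i\ge j$, then $\nu\le(\delta+m_j^{-2})A+L_jB'$.
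\end{enumerate}
\end{lemma}

\begin{proof}
(a): Given intervals $E_1<\dots<E_n$, let $F_l$ be the union of the $I_k$ contained in $E_l$. The vector $E_lx$ is the sum of $F_lx$ and at most two vectors of the form $E_lI_kx$. Hence
$$
\nu(E_lx)\le\delta A(F_lx)+B'(x)+2B(x),
$$
and it remains to notice that $\sum_lA(F_lx)\le A(x)$.

(b): Put $n=n_{j-1}$. We show by induction on $D\ge0$ that
$$
\nu\le\varphi_D:=(\delta+4^{-D})A+n^DB'.
$$
For $D=0$ this follows from $\nu\le A$. Assume it holds for $D$. If $i<j$, then \eqref{pj} and (a) give
$$
p_i\le\tfrac14\nu^{(n)}\le\tfrac14(\delta+4^{-D})A+\tfrac34n^{D+1}B'\le\varphi_{D+1}.
$$
The seminorms $p_i$ with $i\ge j$, as well as $\|\cdot\|_\infty$, are also dominated by $\varphi_{D+1}$. As $\varphi_{D+1}\in\RR$, Lemma \ref{basic}(c) completes the induction. Now take $D=2^j$.
\end{proof}

\section{Main results}\label{results}

Let $\mu$ be the normalized Lebesgue measure on $\T$. Fix $0<\alpha<1$ and an arc $\Gamma\subset\T$ with $\mu(\Gamma)=\alpha$, and define the conjugate exponents
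$$
q=\frac2{1-\alpha},\qquad q'=\frac2{1+\alpha}.
$$
Put $\|x\|_z=\nu_z(x)$ for $z\in\Gamma$ and $\|x\|_z=\|x\|_2$ for $z\in\T\setminus\Gamma$. For a finite interval $I$, let $H(I)$ be the space of bounded analytic functions from the open unit disc to $c_{00}(I)$, identified with their boundary values. Let $H$ be the union of these spaces. We define $X$ as the completion of $c_{00}$ under the norm
$$
\|x\|=\inf\Big\{\esssup_{z\in\T}\|U(z)\|_z:U\in H,\ U(0)=x\Big\}.
$$
This norm is bimonotone and lies between $\|\cdot\|_\infty$ and $\|\cdot\|_1$. Hence, the unit vectors $(e_n)$ form a normalized bimonotone basis of $X$.

We first record the standard facts on interpolation of families \cite{CCRSW} that will be needed.

\begin{lemma}\label{interp}
Let $I$ be a finite interval.
\begin{enumerate}
\item[(a)] For $U,G\in H(I)$ we have
$$
\|U(0)\|\le\exp\int_\T\log\|U(z)\|_z\,d\mu,\qquad
\|G(0)\|^*\le\exp\int_\T\log\|G(z)\|_z^*\,d\mu.
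$$
\item[(b)] If $x,g\in c_{00}(I)$ satisfy $\|x\|<1$ and $\|g\|^*\le1$, then there are $U,G\in H(I)$ with $U(0)=x$, $G(0)=g$, and $\|U(z)\|_z\le1$, $\|G(z)\|_z^*\le1$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of $U$ in (b) follows from the definition and bimonotonicity. For the first inequality in (a), multiply $U$ by the outer function of modulus $(\|U(z)\|_z+t)^{-1}$ and let $t\downarrow0$. For the second one, take $U$ as in (b) and use that $\log|\pair GU|$ is subharmonic.

Finally, by (a), the functional $U\mapsto\pair g{U(0)}$ on $H(I)$ is dominated by $\int\|U(z)\|_z\,d\mu$. By the Hahn--Banach theorem it can be written as $\int\pair GU\,d\mu$, where $G:\T\to c_{00}(I)$ is measurable and $\|G(z)\|_z^*\le1$ a.e. Testing on the functions $z^ke_t$, with $k\ge0$ and $t\in I$, we see that $G\in H(I)$ and $G(0)=g$.
\end{proof}

By Jensen's inequality, if $\|U(z)\|_2\le b$ a.e.\ outside $\Gamma$, then
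\begin{equation}\label{jensen}
\|U(0)\|\le b^{1-\alpha}\Big(\frac1\alpha\int_\Gamma\nu_z(U(z))\,d\mu\Big)^\alpha,
\end{equation}
and the same holds for the dual norms.

\begin{proposition}\label{random}
The spaces $X$ and $X^*$ have moduli of convexity of power type $q$. Every block basis of $(e_n)$ is $K^\alpha$-RUC, and every block basis of $(e_n^*)$ is $K^\alpha$-RUD.
\end{proposition}

\begin{proof}
Let $x,x'\in c_{00}$ have norm less than $1$, and take $U,U'$ as in Lemma \ref{interp}(b). The functions $W_\pm=(U\pm U')/2$ satisfy $\|W_\pm(z)\|_z\le1$ on $\Gamma$. By Lemma \ref{interp}(a) and Jensen's inequality,
$$
\|W_\pm(0)\|^q\le\frac1{1-\alpha}\int_{\T\setminus\Gamma}\|W_\pm(z)\|_2^2\,d\mu.
$$
Adding, and using the parallelogram law, we obtain
$$
\Big\|\frac{x+x'}2\Big\|^q+\Big\|\frac{x-x'}2\Big\|^q\le1.
$$
Thus $X$ has modulus of convexity of power type $q$. In particular it is reflexive, so $X^*$ is the completion of $(c_{00},\|\cdot\|^*)$, and the same argument applies to $X^*$.

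Let $S$ be a random change of signs. With $x$ and $U$ as above, \eqref{jensen} and Lemma \ref{basic}(a) yield
$$
\E\|Sx\|\le\Big(\frac1\alpha\int_\Gamma\E\,\nu_z(SU(z))\,d\mu\Big)^\alpha\le K^\alpha.
$$
Hence $\E\|Sx\|\le K^\alpha\|x\|$ on $c_{00}$, which is the assertion about $(e_n)$.

Given $g\in c_{00}$, choose $x\in c_{00}$ with $\|x\|=1$ and $\pair gx=\|g\|^*$. For every choice of signs we have $\|g\|^*=\pair{Sg}{Sx}\le\|Sg\|^*\|Sx\|$. Therefore,
$$
\E\|Sg\|^*\ge\|g\|^*\,\E\frac1{\|Sx\|}\ge\frac{\|g\|^*}{\E\|Sx\|}\ge K^{-\alpha}\|g\|^*.\qedhere
$$
\end{proof}

Our next goal is to prove that $X$ and $X^*$ are HI. In order to cover both scalar fields, we call a \emph{real block space} the real linear span of an infinite block sequence in $c_{00}$. For $s,t>0$, let $\omega_{s,t}$ be the outer function with modulus $s$ on $\Gamma$ and $t$ outside $\Gamma$, normalized by $\omega_{s,t}(0)=s^\alpha t^{1-\alpha}$. Note that $\omega_{s,t}\omega_{s',t'}=\omega_{ss',tt'}$ and that $\omega_{s,s}$ is the constant $s$.

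The seminorms $\rho$, $A$, $B$ which appear below depend on $z\in\Gamma$. They are only used to prove pointwise inequalities, so their measurability plays no role. The first step is a version of James' blocking argument \cite{J}.

\begin{lemma}\label{flat}
Let $Y$ be a real block space, $a,n\in\N$ and $0<\delta<1$. There are a finite interval $I$ with $\min I=a$ and functions $U,G\in H(I)$ such that:
\begin{enumerate}
\item[(a)] $\|U(z)\|_z\le1$ and $\|G(z)\|_z^*\le1$ a.e., and $\pair{G(0)}{U(0)}$ is a real number greater than $1-\delta$.
\item[(b)] For a.e.\ $z\in\Gamma$ there is $\rho\in\RR$ with $\rho(U(z))\le2$ and $\nu^{(n)}\le\rho$ on $c_{00}(I)$.
\end{enumerate}
Moreover, we can require either one of the conditions $U(0)\in Y$, $G(0)\in Y$.
\end{lemma}

\begin{proof}
Let $j$ be even, and let $g_1<\dots<g_{n_j}$ satisfy $\|g_k\|^*\le1$. Represent them by successively supported functions $G_k$ as in Lemma \ref{interp}(b). The dual norm of $\sum_kG_k(z)$ is at most $m_j$ on $\Gamma$, since $p_j\le\nu$, and at most $n_j^{1/2}$ outside $\Gamma$. This gives the first of the inequalities
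\begin{equation}\label{lower}
\Big\|\sum_{k=1}^{n_j}g_k\Big\|^*\le m_j^\alpha n_j^{1/q},\qquad
\Big\|\sum_{k=1}^{n_j}x_k\Big\|\ge m_j^{-\alpha}n_j^{1/q'}.
\end{equation}
The second one, for normalized $x_1<\dots<x_{n_j}$, follows by duality.

We may assume that $Y$ is supported in $[a,\infty)$. Put $N=(3n)^3$.

\begin{claim*}
There are $x_1<\dots<x_N$ and $g$, supported in $[a,\infty)$, with $\|x_k\|<1$, $\|g\|^*\le1$ and $\pair gx>1-\delta$, where $x=N^{-1/q'}\sum_kx_k$. We can require either $x\in Y$ or $g\in Y$.
\end{claim*}

Indeed, let $\beta(k)$ be the supremum of $\|x_1+\dots+x_k\|$ over successive vectors of $Y$ of norm at most $1$. This function is nondecreasing and submultiplicative. If $\beta(N)=N^\gamma$ with $\gamma<1/q'$, then $\beta(k)\le(Nk)^\gamma$ for all $k$. This contradicts \eqref{lower}, because $\log m_j/\log n_j\to0$. So we can choose $x_k\in Y$ with $\|x_k\|<1$ and $\|x\|>1-\delta$, and let $g$ be a norming functional of $x$.

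Similarly, let $\beta^*(k)$ be the infimum of $\|g_1+\dots+g_k\|^*$ over successive vectors of $Y$ of dual norm at least $1$. This function is nondecreasing and supermultiplicative. If $\beta^*(N)=N^\gamma$ with $\gamma>1/q$, then $\beta^*(k)\ge(k/N)^\gamma$ for all $k$, which contradicts \eqref{lower} again. So there are $g_1<\dots<g_N$ in $Y$ with $\|g_k\|^*>1$ and $\|\sum_kg_k\|^*<N^{1/q}/(1-\delta)$. Choose $x_k$, supported in the smallest interval which supports $g_k$, with $\|x_k\|<1$ and $\pair{g_k}{x_k}=1$. Taking for $g$ the normalization of $\sum_kg_k$ proves the Claim.

Now choose an interval $I$ with $\min I=a$ which supports $x$ and $g$, and a partition $I_1<\dots<I_N$ of $I$ with $x_k\in c_{00}(I_k)$. Let $U_k\in H(I_k)$ and $G\in H(I)$ represent $x_k$ and $g$ as in Lemma \ref{interp}(b), and put
$$
U=\omega_{N^{-1},N^{-1/2}}\sum_{k=1}^NU_k.
$$
Then $U(0)=x$ and (a) holds. For $z\in\Gamma$, define $A$ and $B$ by \eqref{AB} with $\rho_k=\nu$. By Lemma \ref{depth}(a), the seminorm $\rho=A+3nB$ dominates $\nu^{(n)}$ on $c_{00}(I)$. Finally, $\rho(U(z))\le1+3nN^{-1/3}=2$.
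\end{proof}

\begin{lemma}\label{exact}
Let $Y$ be a real block space, $a\in\N$, $0<\delta<1$, and let $j$ be even. There are a finite interval $I$ with $\min I=a$ and functions $U,G\in H(I)$ such that:
\begin{enumerate}
\item[(a)] $|\pair{G(z)}{U(z)}|\le1$ a.e., and $\pair{G(0)}{U(0)}$ is a real number greater than $1-\delta$.
\item[(b)] $\|U(z)\|_2\le1$ and $\|G(z)\|_2\le1$ for a.e.\ $z\notin\Gamma$.
\item[(c)] For a.e.\ $z\in\Gamma$ we have $p_j^*(G(z))\le1$, and there is $\rho\in\RR$ with $\rho(U(z))\le5$ such that, on $c_{00}(I)$,
$$
\nu\le\rho\qquad\text{and}\qquad p_i\le\frac{\rho}{m_{\min\{i,j\}}}\quad(i\ne j).
$$
\end{enumerate}
Moreover, we can require either one of the conditions $U(0)\in Y$, $G(0)\in Y$.
\end{lemma}

\begin{proof}
We choose inductively integers $i_1<\dots<i_{n_j}$, adjacent intervals $I_1<\dots<I_{n_j}$ starting at $a$, and functions $U_k,G_k\in H(I_k)$. The pair $(U_k,G_k)$ is given by Lemma \ref{flat} with $n=n_{i_k}$, and $i_{k+1}$ is so large that $m_{i_{k+1}}\ge\max I_k$. We take either all the $U_k(0)$ or all the $G_k(0)$ in $Y$. Let $I=\bigcup_kI_k$ and
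$$
U=\omega_{m_j/n_j,\,n_j^{-1/2}}\sum_{k=1}^{n_j}U_k,\qquad
G=\omega_{1/m_j,\,n_j^{-1/2}}\sum_{k=1}^{n_j}G_k.
$$
Since $\pair GU=n_j^{-1}\sum_k\pair{G_k}{U_k}$, we get (a). Condition (b) and the inequality $p_j^*(G(z))\le1$ follow directly from Lemma \ref{flat}(a). The last assertion holds because outer functions were normalized to be positive at $0$.

Fix $z\in\Gamma$ outside a null set. Let $\rho_k$ be given by Lemma \ref{flat}(b), and define $A$ and $B$ by \eqref{AB}. We claim that, on $c_{00}(I)$,
\begin{equation}\label{ris}
p_i\le\frac A{m_i}+2B\qquad\text{for every }i.
\end{equation}
Let $k_0$ be the number of indices $k$ with $i_k<i$. For $k>k_0$, \eqref{pj} gives $p_i(I_kx)\le\rho_k(I_kx)/m_i$. If $k_0\ge1$, then $p_i(I_{k_0}x)\le\nu(I_{k_0}x)\le B(x)$. If $k_0\ge2$, then $x'=\sum_{k<k_0}I_kx$ has at most $\max I_{k_0-1}\le m_i$ nonzero coordinates, so that
$$
p_i(x')\le\frac{\|x'\|_1}{m_i}\le\|x\|_\infty\le B(x).
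$$
Adding these estimates we obtain \eqref{ris}.

By Lemma \ref{depth}(b) we have $\nu\le2A/m_j+2L_jB$. Hence, by Lemma \ref{depth}(a),
$$
\nu\le\nu^{(n_{j-1})}\le\rho:=\frac{2A}{m_j}+6m_jn_{j-1}L_jB.
$$
For $i<j$ this gives $p_i\le\rho/m_i$. For $i>j$, \eqref{ris} gives $p_i\le A/m_j^2+2B\le\rho/m_j$. Finally, $A(U(z))\le2m_j$ and $B(U(z))\le2m_jn_j^{-1/3}$, so
$$
\rho(U(z))\le4+12m_j^2n_{j-1}L_jn_j^{-1/3}\le5.\qedhere
$$
\end{proof}

We can now answer Question \ref{question}.

\begin{theorem}\label{main}
For every $\eta>0$ there is a complex Banach space $X$ with a normalized bimonotone basis $(e_n)$ such that:
\begin{enumerate}
\item Every block basis of $(e_n)$ is $(1+\eta)$-RUC, and every block basis of $(e_n^*)$ is $(1+\eta)$-RUD.
\item $X$ and $X^*$ have moduli of convexity of power type $2+\eta$.
\item $X$ and $X^*$ are HI, even when regarded as real Banach spaces. In particular, neither contains an unconditional basic sequence.
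\end{enumerate}
\end{theorem}

\begin{proof}
Take $\alpha$ so small that $K^\alpha\le1+\eta$ and $q\le2+\eta$. Then (1) and (2) follow from Proposition \ref{random}.

To prove (3), fix two real block spaces $Y_1,Y_2$ and an odd number $j$, and put $n=n_j$. We choose inductively adjacent intervals $I_1<\dots<I_n$, functions $U_l,G_l\in H(I_l)$, and polynomials $P_l\in\QQ$ with values in $c_{00}(I_l)$. Once $P_1,\dots,P_{l-1}$ have been chosen, let $j_l=\sigma(j,P_1,\dots,P_{l-1})$. Take $(U_l,G_l)$ from Lemma \ref{exact}, applied with the even number $j_l$, with $\delta=1/(2n^2)$, and with $Y=Y_1$ or $Y=Y_2$ according as $l$ is odd or even. Then, by the density of the polynomials in the Hardy space $H^1$, take $P_l$ with
$$
\int_\T\|P_l(z)-G_l(z)\|_1\,d\mu\le\frac1{nm_{j_l}}.
$$
Thus $(P_l)$ is a $j$-special sequence with weights $(j_l)$. Write $u_l=U_l(0)$ and $g_l=G_l(0)$. We may arrange that all the $u_l$, or else that all the $g_l$, lie in the prescribed block spaces.

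Let $I=\bigcup_lI_l$, and put
$$
P=\sum_lP_l,\qquad G=\sum_lG_l,\qquad W=\sum_l(-1)^lU_l,\qquad f_l=\pair{G_l}{U_l},
$$
and $h(z)=\sum_lm_{j_l}\|P_l(z)-G_l(z)\|_1$. Since $|f_l|\le1$ and $f_l(0)>1-\delta$, we have $\int|1-f_l|^2\,d\mu\le2-2f_l(0)\le n^{-2}$. Hence,
\begin{equation}\label{errors}
\int_\T h\,d\mu\le1,\qquad\int_\T\sum_{l=1}^n|1-f_l|\,d\mu\le1.
\end{equation}

We first estimate $\sum_lg_l$. For a.e.\ $z\in\Gamma$, the inequality $p_{j_l}^*\le m_{j_l}\|\cdot\|_1$ and Lemma \ref{exact}(c) give $p_{j_l}^*(P_l(z))\le1+h(z)$. As $p_j\le\nu$, it follows that $\nu^*(P(z))\le m_j(1+h(z))$, and so $\nu^*(G(z))\le m_j(1+2h(z))$. Outside $\Gamma$ we have $\|G(z)\|_2\le n^{1/2}$. By the dual version of \eqref{jensen},
\begin{equation}\label{dualest}
\Big\|\sum_{l=1}^ng_l\Big\|^*\lesssim m_j^\alpha n^{1/q}.
\end{equation}

Next we estimate $\sum_l(-1)^lu_l$. Fix $z\in\Gamma$ outside a null set. Let $\rho_l$ be given by Lemma \ref{exact}(c), define $A$ and $B$ by \eqref{AB}, and put
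$$
B'(x)=V(P(z)x)+2B(x).
$$
By Lemma \ref{variation}, $B'\in\RR$.

\begin{claim*}
For every $i\ge j$ we have $p_i\le m_j^{-2}A+B'$ on $c_{00}(I)$.
\end{claim*}

Suppose first that $i>j$. If $j_l\ne i$, then $\min\{i,j_l\}\ge j+1$, so that $p_i(I_lx)\le\rho_l(I_lx)/m_j^2$. There is at most one $l$ with $j_l=i$, and for it $p_i(I_lx)\le\nu(I_lx)\le B(x)$. Summing over $l$ gives the Claim in this case.

Now let $i=j$. Consider an interval $E$ and a $j$-special sequence $(P_l')$, with weights $(j_l')$ and with factor $\lambda\le1$ as in the definition of $p_j$. Let $t\le n$ be the largest index such that $P_l'=P_l$ for all $l<t$. The number $\sum_{l<t}\pair{P_l'(z)}{Ex}$ is a sum of coordinates of $P(z)x$ over an interval, so its modulus is at most $V(P(z)x)$.

Since $\sigma$ is injective, $j_l'=j_k$ only when $l=k\le t$. Hence, if $l\ge t$ and $(l,k)\ne(t,t)$, then Lemma \ref{exact}(c) and \eqref{sigma} yield
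$$
\lambda|\pair{P_l'(z)}{EI_kx}|\le p_{j_l'}(I_kx)\le\frac{\rho_k(I_kx)}{n^2}\le\frac{B(x)}{n^2}.
$$
There are at most $n^2$ such pairs $(l,k)$. The remaining pair $(t,t)$ contributes at most $\nu(I_tx)\le B(x)$. Thus $p_j\le B'$, and the Claim is proved.

We have $A(W(z))\le5n$ and $B(W(z))\le5n^{2/3}$. Therefore, Lemma \ref{depth}(b) gives
\begin{equation}\label{fibre}
\nu(W(z))\le\frac{10n}{m_j^2}+L_j\big(V(P(z)W(z))+10n^{2/3}\big).
\end{equation}
It remains to bound the variation. Since $\|W(z)\|_\infty\le5$ and $V\le\|\cdot\|_1$,
$$
V(P(z)W(z))\le V(G(z)W(z))+5h(z).
$$
The vector $G(z)W(z)$ is the sum of the successive vectors $(-1)^lG_l(z)U_l(z)$, whose coordinates add up to $(-1)^lf_l(z)$. As $\nu^*(G_l(z))\le1$, we have $|\pair{G_l(z)}{JU_l(z)}|\le\nu(JU_l(z))$ for every interval $J$. So Lemma \ref{basic}(b) implies that
$$
V(G_l(z)U_l(z))\lesssim\nu(U_l(z))\le5.
$$
Also, the alternating sequence $((-1)^l)_{l=1}^n$ has variation at most $n^{2/3}$, because its sums over intervals have modulus at most $1$. By Lemma \ref{variation},
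$$
V(G(z)W(z))\lesssim n^{2/3}+\sum_{l=1}^n|1-f_l(z)|.
$$
Inserting these bounds in \eqref{fibre} and using \eqref{errors}, we get
$$
\int_\Gamma\nu_z(W(z))\,d\mu\lesssim\frac n{m_j^2}+L_jn^{2/3}\lesssim\frac n{m_j^2}.
$$
Outside $\Gamma$ we have $\|W(z)\|_2\le n^{1/2}$. Hence, by \eqref{jensen},
\begin{equation}\label{primalest}
\Big\|\sum_{l=1}^n(-1)^lu_l\Big\|\lesssim m_j^{-2\alpha}n^{1/q'}.
\end{equation}

Finally, observe that
$$
\Big\langle\sum_lg_l,\sum_lu_l\Big\rangle=\Big\langle\sum_l(-1)^lg_l,\sum_l(-1)^lu_l\Big\rangle=\sum_lf_l(0)\ge\frac n2.
$$
Together with \eqref{dualest} and \eqref{primalest}, this gives
$$
\Big\|\sum_lu_l\Big\|\gtrsim m_j^{-\alpha}n^{1/q'},\qquad
\Big\|\sum_l(-1)^lg_l\Big\|^*\gtrsim m_j^{2\alpha}n^{1/q}.
$$
Consequently,
$$
\Big\|\sum_l(-1)^lu_l\Big\|\lesssim m_j^{-\alpha}\Big\|\sum_lu_l\Big\|,\qquad
\Big\|\sum_lg_l\Big\|^*\lesssim m_j^{-\alpha}\Big\|\sum_l(-1)^lg_l\Big\|^*.
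$$
Separate the odd and the even terms, and let $j\to\infty$. We conclude that, both in $X$ and in $X^*$, there are nonzero vectors $y_1\in Y_1$, $y_2\in Y_2$ with $\|y_1-y_2\|/\|y_1+y_2\|$ arbitrarily small. Every infinite dimensional closed real subspace contains an arbitrarily small perturbation of a normalized block sequence. So the same conclusion holds for any two such subspaces, which proves (3).
\end{proof}

Taking the closed real linear spans of $(e_n)$ in $X$ and of $(e_n^*)$ in $X^*$, we obtain:

\begin{corollary}\label{real}
For every $\eta>0$ there is a real uniformly convex HI space with a basis whose block bases are all $(1+\eta)$-RUC, and there is one with a basis whose block bases are all $(1+\eta)$-RUD.
\end{corollary}

The two halves of unconditionality can also be separated in every subspace.

\begin{corollary}\label{saturated}
Let $X$ be the space of Theorem \ref{main}. Every basic sequence in $X$ has a $(1+2\eta)$-RUC subsequence, and no basic sequence in $X$ is RUD. The same holds in $X^*$ with RUC and RUD interchanged.
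\end{corollary}

\begin{proof}
By reflexivity, a normalized basic sequence in $X$ or $X^*$ is weakly null. Thus, it has subsequences which are equivalent to block bases with constants arbitrarily close to $1$, and Theorem \ref{main}(1) applies. Both properties pass to subsequences, and together they imply unconditionality, which is excluded by Theorem \ref{main}(3).
\end{proof}

\section{Disjointly supported sequences}

In Theorem \ref{main} it is essential that the vectors whose signs are changed be successive. In this section, a \emph{disjoint sequence} is a sequence of nonzero vectors with finite, pairwise disjoint supports with respect to a given basis. We say that it is RUC or RUD if it satisfies the corresponding inequality with some constant, whether or not it is basic. We will use Gowers' dichotomy \cite{G}: every infinite dimensional Banach space contains an unconditional basic sequence or an infinite dimensional HI subspace.

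\begin{proposition}\label{disjoint}
Let $(x_n)$ be a basis of a Banach space.
\begin{enumerate}
\item If every disjoint sequence is RUC, then $(x_n)$ is unconditional.
\item If every disjoint sequence is RUD, then $(x_n)$ has an unconditional block basis.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Suppose that $(x_n)$ is conditional. For each $k$, every tail of the basis supports two disjoint nonzero vectors $y,y'$ with $\|y-y'\|\ge k\|y+y'\|$. Then $\E\|\eps_1y+\eps_2y'\|\ge\frac k2\|y+y'\|$. Placing such pairs one after another, we obtain a disjoint sequence which is not RUC.

(2): Suppose that $(x_n)$ has no unconditional block basis. By Gowers' dichotomy and a perturbation argument, we may pass to a block basis and assume that the space is HI.

Let $Y,Z$ be infinite dimensional closed subspaces and $\delta>0$. Every closed finite codimensional subspace of $Y$ has unit vectors arbitrarily close to $Z$. So there is a normalized basic sequence $(y_i)$ in $Y$, with basis constant at most $2$, such that $\operatorname{dist}(y_i,Z)\le\delta2^{-i-2}$. Every unit vector of $[y_i]$ is then within distance $\delta$ of $Z$.

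Now split a tail of the basis into $k$ infinite subsequences, spanning $Z_1,\dots,Z_k$. Applying the previous remark $k$ times, we find a unit vector $y$ and finitely supported $w_i\in Z_i$ with $\|w_i-y\|<1/k$. Hence,
$$
\Big\|\sum_{i=1}^kw_i\Big\|\ge k-1,\qquad\E\Big\|\sum_{i=1}^k\eps_iw_i\Big\|\le\sqrt k+1.
$$
Placing these families one after another for $k=2,3,\dots$, we obtain a disjoint sequence which is not RUD.
\end{proof}

The conclusion of (2) cannot be strengthened to that of (1). Indeed, the unit vectors form a conditional basis for the norm $|a_1|+\sum_t|a_t-a_{t+1}|$. Each term of this sum involves at most two members of a disjoint sequence, so every disjoint sequence is $2$-RUD.

\end{document}
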